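\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\def\para#1{\vskip 1em\noindent{\bf #1}}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}
\def\g{\mathfrak g}\def\gl{\mathfrak{gl}}\def\fsl{\mathfrak{sl}}
\def\osp{\mathfrak{osp}}\def\q{\mathfrak q}\def\pe{\mathfrak{pe}}
\def\n{\mathfrak n}\def\m{\mathfrak m}\def\p{\mathfrak p}\def\h{\mathfrak h}
\def\fl{\mathfrak l}\def\fa{\mathfrak a}\def\fb{\mathfrak b}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sdim}{sdim}

\begin{document}
\title{Littlewood complexes and Kostant's theorem for all parabolics of the classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
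\maketitle
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

\para{A. The object of study.}
Let $\g$ be a complex Lie superalgebra and $\p=\fl\ltimes\n$ a parabolic subalgebra. The Levi factor $\fl$ acts on $H^\bullet(\n)=H^\bullet(\n,\CC)$. We say that this action has {\em simple spectrum} if every simple $\fl$-module, taken up to parity, occurs at most once among the composition factors of all the $H^i(\n)$ together. When $\fl$ is purely even, this is the usual notion.

\para{B. Kostant's theorem.}
For reductive Lie algebras the spectrum is simple by Kostant's theorem \cite{Ko}. Kapranov and Pimenov \cite{KP} proved the same for $\gl(m|n)$, provided that $\fl$ is purely even. They asked whether this extends to other simple Lie superalgebras.

Theorem \ref{main} answers their question and removes the hypothesis on $\fl$: {\em the spectrum is simple for every parabolic of}
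\[
\gl(m|n),\quad \osp(m|2n),\quad \pe(n),\quad \q(n),\quad D(2,1;\alpha),\quad G(3),\quad F(4).
\]
Together with the simple Lie algebras, these are all the classical Lie superalgebras of Kac's list, in their usual reductive forms. The statement fails in Cartan type (Example \ref{cartan}). For the Borel subalgebra of $\q(n)$ we also find all the weights and their degrees (Theorem \ref{queer}).

Kostant-type formulas for special parabolics, with more general coefficients, appear in \cite{CKL,CKW}. For Borel subalgebras of $\gl(m|n)$ the problem is part of Kazhdan--Lusztig theory \cite{Br1,CLW}. See \cite{GN,Hi} for recent work in this area.

\para{C. Self-dual complexes.}
The question of \cite{KP} was motivated by the derived variety of self-dual complexes on a graded space with a nondegenerate graded (anti)symmetric form. Its coordinate dg-algebra is $C^\bullet(\n)$, where $\n$ consists of the operators of positive degree preserving the form. This is a nilpotent radical in $\osp$ if the form has even degree, and in $\pe$ if it has odd degree. So the cohomology has simple spectrum in both cases.

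\para{D. Plan and method.}
Chapter 1 states the theorem and Chapter 2 collects the tools. Chapter 3 studies super versions of the Littlewood complexes of Sam, Snowden and Weyman \cite{SSW}. See \cite{Sa} for the link between these and nilpotent radicals, and \cite{SV} for the case of $\osp(1|2n)$. In Chapter 4 we factor $C^\bullet(\n)$ into Littlewood complexes, which settles the four infinite series at once. The theorem of \cite{KP} is not used.

To bound a multiplicity, we use translation functors to increase the first coordinate of a highest weight until it can be split off. These functors, and the idea of simplifying a weight by a chain of them, come from \cite{Br1,Br2,GS,HKS,B+}. The point here is that such a chain has at most one surviving term on a Littlewood complex.

Chapter 5 treats the exceptional algebras. It combines reflections of Borel subalgebras, as in \cite{Co}, with a Casimir argument of the kind used in \cite{Ko,Go}.

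\section{Definitions and framework}

\subsection{Lie superalgebra framework}

We write $\Pi$ for change of parity and $\tau$ for the signed flip of a tensor square. The spaces $\Hom$ include odd maps. Modules are identified with their parity shifts when multiplicities are counted. The four series are the algebras $\g(V)$ of the following {\em types}.
\begin{itemize}
\item[(A)] $V$ is a superspace and $\g(V)=\gl(V)$.
\item[(Q)] $V$ is a supermodule over $D=\CC[J]$, with $J$ odd and $J^2=-1$, and $\g(V)=\End_D(V)\simeq\q(n)$.
\item[(O)] $V$ has a nondegenerate even form and $\g(V)=\osp(V)$.
\item[(P)] $V$ has a nondegenerate odd form and $\g(V)=\pe(V)$.
\end{itemize}
In types O and P the tensor $\omega\in V\otimes V$ inverse to the form satisfies $\tau\omega=\epsilon\omega$ with $\epsilon=\pm1$. Passing to $\Pi V$ changes this sign, and in type P we always take $\epsilon=1$. In type A put $\epsilon=0$. Outside type Q put $D=\CC$. We write $\gl_D(U)=\End_D(U)$, and call a free $D$-module of rank one a {\em line}.

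A {\em parabolic} of $\g$ is given by a semisimple element $z\in\g_{\bar0}$ with real eigenvalues. Here $\fl$ is the centralizer of $z$, and $\n$ is the sum of the positive eigenspaces of $\operatorname{ad}z$. Each eigenspace of $z$ in $C^\bullet(\n)=S(\Pi\n^*)$ is finite-dimensional.

\begin{thm}\label{main}
(a) Let $\g$ be of type A, Q, O or P, or one of $D(2,1;\alpha)$, $G(3)$, $F(4)$. For every parabolic $\fl\ltimes\n$ of $\g$, the $\fl$-module $H^\bullet(\n)$ has simple spectrum.

(b) In types A and Q the same holds for $H^\bullet(\n,M)$, where $M$ is the direct sum of all simple polynomial $\g$-modules, each taken once.
\end{thm}

\begin{ex}
The cohomology need not be semisimple. For a three-step flag in type A with middle quotient $V=\CC^{1|1}$, the space $H^2(\n)$ contains the $\gl(V)$-module $(V\otimes V^*)/\CC$, which is indecomposable of length $3$.
\end{ex}

\begin{ex}\label{cartan}
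Let $\g=W(n)$, graded by $\g_k=\Lambda^{k+1}V\otimes V^*$ with $V=\CC^n$, and let $\n=\g_{\geq1}$. Then $H^2(\n)$ contains the dual of the kernel of the bracket $S^2\g_1\to\g_2$ (ordinary symmetric square). For $n\geq3$, each of the summands $\Sigma^{(2,2)}V\otimes S^2V^*$ and $\Sigma^{(2,1,1)}V\otimes\Lambda^2V^*$ of $S^2\g_1$ contains $S^2V$, while $\g_2$ does not. So the spectrum is not simple.
\end{ex}

\section{Recollections}

\subsection{Polynomial modules}

For a simple module $S$ put $d_S=\dim\End(S)\in\{1,2\}$, and let $\widehat S=[S]/\sqrt{d_S}$ in the real Grothendieck group. This normalization matters only in type Q. With it, the basis $\{\widehat S\}$ for a direct sum of Lie superalgebras consists of the products of the basis elements for the summands. We compare classes coefficientwise, and write $\langle x,S\rangle$ for the coefficient of $\widehat S$ in $x$. Thus $\langle[M],S\rangle=\sqrt{d_S}\,[M:S]$.

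Tensor powers of $X$ are semisimple over $\gl_D(X)$. Their simple constituents are the nonzero modules $T_\lambda(X)$ \cite[Ch.~3]{CW}. Let $t_\lambda=t_\lambda(X)$ be their normalized classes.
\begin{itemize}
\item Outside type Q, $T_\lambda$ is the Schur functor and $\lambda^\dagger$ is the transposed partition. The box in row $i$ and column $j$ has {\em content} $j-i$. We put $p_c=1$ for all $c$.
\item In type Q, $\lambda$ is a strict partition, $\lambda^\dagger=\lambda$, and that box has content $j-1$. The character of $t_\lambda$ is $2^{\ell(\lambda)/2}P_\lambda$, where $P_\lambda$ is Schur's $P$-function. We put $p_0=\sqrt2$, and $p_c=2$ for $c>0$.
\end{itemize}
Let $\bar\lambda$ be $\lambda$ without its first row. The Pieri and Cauchy formulas \cite[I.4, I.5, III.8]{Mac} give the following.
\begin{itemize}
\item[(P1)] $t_\lambda\cdot[X]=\sum p_c\,t_{\lambda+\square}$, summed over the addable boxes, $c$ being the content of the box.
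\item[(P2)] If $t_\lambda$ occurs in $[S^mX]\,t_\kappa$, then $m\leq\lambda_1$. For $m=\lambda_1>0$ it occurs exactly when $\kappa=\bar\lambda$, with coefficient $\sqrt{\dim D}$.
\item[(P3)] $[S(\Pi(X\otimes_DY))]=\sum_\lambda t_\lambda(X)\,t_{\lambda^\dagger}(Y)$.
\end{itemize}

\subsection{Translation functors}

Outside type A, $\g(V)$ is the fixed subalgebra of an involution $\iota$ of $\gl(V)$. In type A put $\iota=0$. View $\tau$ as an element of $\gl(V)\otimes\gl(V)$ and set
\[
\Omega=\Omega_V=((1+\iota)\otimes1)\,\tau\ \in\ \g(V)\otimes\gl(V).
\]
This tensor is invariant, so it gives a natural endomorphism of $M\otimes V$ for $\g(V)$-modules $M$. For $\q(1)=\langle h,\xi\rangle$, with $\xi^2=h$, we get
\begin{equation}\label{q1}
\Omega=h\otimes(e_{11}-e_{22})+\xi\otimes(e_{12}-e_{21}),\qquad \Omega^2=h(h+1)\otimes1.
\end{equation}
For finite-dimensional $M$ and $t\in\ZZ$, let $\Theta_tM\subset M\otimes V$ be the generalized $t$-eigenspace of $\Omega$. In type Q we instead take $t\geq0$ and the generalized $t(t+1)$-eigenspace of $\Omega^2$. The functors $\Theta_t$ are exact.

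Let $z$ define a parabolic of $\g(W)$, with eigenspaces $W_p\subset W$. In types O and P, and for $p\ne0$, the factor of $\fl$ acting on $W_p$ is $\gl(W_p)$. In that case $\Omega_{W_p}$ means the operator of type A.

\begin{lem}\label{filt}
For every $\g(W)$-module $M$, the operator $\Omega_W$ preserves $(M\otimes W_{\geq p})^\n$. The projection to $M^\n\otimes W_p$ intertwines it with $\Omega_{W_p}+b_p$. The scalars $b_p$ do not depend on $M$, and they vanish in type Q.
\end{lem}

\begin{proof}
Write $\Omega=\Omega_++\Omega_0+\Omega_-$ according to the sign of the $z$-degree of the first factor. Then $\Omega_-$ raises the degree in $W$, and $\Omega_0$ is $\Omega_{W_p}$ on $M\otimes W_p$. Let $\Omega_+=\sum x_i\otimes y_i$ with $x_i\in\n$. On $\n$-invariants $x_i\otimes1$ acts as $-1\otimes x_i$. So there $\Omega_+$ acts as $1\otimes b$, with $b=\sum\mp y_ix_i$.

The even operator $b$ commutes with $\fl$ and with all automorphisms of $W$ preserving its grading and structure. Hence it is a scalar on each $W_p$. In type Q the $x_i$ supercommute with $J$ and the $y_i$ superanticommute with it. So $bJ=-Jb$, and $b=0$.
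\end{proof}

Suppose now that $V=L\oplus V'$ in types A, Q, or $V=L\oplus V'\oplus L^\vee$ in types O, P. Here $L$ is a line, even outside type Q. In types O, P the lines $L,L^\vee$ are isotropic, dual to each other, and orthogonal to $V'$. Let $z_L\in\g(V)$ act by $1,0,-1$ on $L,V',L^\vee$. Its $a$-eigenspace $M_{(a)}$ in a module $M$ is a $\g(V')$-module.

\begin{lem}\label{cartanprod}
Let $a\in\ZZ$ be the largest eigenvalue of $z_L$ on $M$, with $a\geq0$ in type Q. Then the largest eigenvalue on $\Theta_aM$ is $a+1$, and $(\Theta_aM)_{(a+1)}=M_{(a)}\otimes L$.
\end{lem}

\begin{proof}
The top eigenspace of $M\otimes V$ is $M_{(a)}\otimes L$, and both $\Omega_\pm$ kill it. The remaining term $\Omega_L$ acts by $a$. In type Q its square acts by $a(a+1)$, by \eqref{q1}.
\end{proof}

\section{Littlewood complexes}

\subsection{Formulation of the result}

Let $W=E\oplus V\oplus F$ have the same type as $V$, and let $z\in\g(W)$ act by $1,0,-1$ on the summands. In types O, P this makes $F$ dual to $E$. Denote the nilpotent radical by $\m=\m(E,V,F)$. The Levi factor is $\fa\oplus\g(V)$. We define {\em shapes} $\sigma$ and $\fa$-modules $T_\sigma$ as follows:
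\[
\begin{array}{llll}
\text{A, Q:}&\fa=\gl_D(E)\oplus\gl_D(F),&\sigma=(\lambda,\mu),&T_\sigma=T_\lambda(\Pi E^*)\otimes T_\mu(\Pi F);\\
\text{O, P:}&\fa=\gl(E),&\sigma=\lambda,&T_\sigma=T_\lambda(\Pi E^*).
\end{array}
\]
Let $t_\sigma$ be $t_\lambda t_\mu$ or $t_\lambda$ accordingly. The complex $C^\bullet(\m)$ is polynomial in $E^*$ and $F$, hence semisimple over $\fa$. So
\begin{equation}\label{defh}
[H^\bullet(\m)]=\sum_\sigma t_\sigma\,h_\sigma(V)
\end{equation}
for certain nonnegative classes $h_\sigma(V)$ of finite-dimensional $\g(V)$-modules. For large $E,F$, the class $h_\sigma(V)$ is that of the total cohomology of the {\em Littlewood complex} $\Hom_\fa(T_\sigma,C^\bullet(\m))$, divided by $\sqrt{\dim\End T_\sigma}$.

If $E,F$ are enlarged, the old $C^\bullet(\m)$ and $T_\sigma$ are the parts of the new ones having weight zero on the added summands. Thus $h_\sigma(V)$ is independent of $E,F$, and \eqref{defh} holds for all $E,F$, of any parity. The part of $h_\sigma(V)$ coming from $H^i(\m)$ is said to have {\em Koszul degree} $|\sigma|-i$, where $|\sigma|$ is the total number of boxes.

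Put $c_V=\epsilon-\sdim V$ and $B(\lambda)=\{\lambda_i-i+1: i\geq1\}$. In types A and Q we draw a shape as two rows of beads.
\begin{itemize}
\item In type A, column $j\in\ZZ$ has an upper bead if $j\in B(\lambda)$, and a lower bead if $c_V+1-j\in B(\mu)$.
\item In type Q, column $j\geq1$ has an upper bead if $j$ is a part of $\lambda$, and a lower bead if $j$ is {\em not} a part of $\mu$.
\end{itemize}
Let $w_\sigma(j)$ be the number of beads in column $j$. Note that $\lambda$ and $w_\sigma$ determine $\mu$.

\begin{thm}\label{litt}
Let $S$ be a simple $\g(V)$-module.

(a) $\langle h_\sigma(V),S\rangle\leq1$ for every shape $\sigma$.

(b) In types A and Q, all $\sigma$ with $\langle h_\sigma(V),S\rangle\neq0$ have the same function $w_\sigma$.
\end{thm}

Two symmetries preserve this statement. In types A and O, replacing $W$ by $\Pi W$ transposes the partitions and negates $c_V$. In type A it changes $w(j)$ to $2-w(1-j)$. In type Q, replacing $W$ by $W^*$ interchanges $\lambda$ and $\mu$, and changes $w$ to $2-w$.

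\subsection{Outline of the proof}

\para{A. Main steps.}
Let $A_t\sigma$ be obtained by adding to $\lambda$ a box of content $t$. Let $R_t\sigma$ be obtained by removing a box according to this table:
\[
\begin{array}{c|cccc}
\text{type}&\text{A}&\text{Q}&\text{O}&\text{P}\\\hline
\text{partition}&\mu&\mu&\lambda&\lambda\\
\text{content}&c_V-t&t&c_V-t&t-1
\end{array}
\]
If there is no such box, the result is undefined and its class $h$ is zero. The next two propositions are proved in \S\ref{end}. Both hold in each Koszul degree separately.

\begin{prop}\label{transl}
For $V\neq0$ we have $\Theta_th_\sigma(V)\leq p_t\bigl(h_{A_t\sigma}(V)+h_{R_t\sigma}(V)\bigr)$.
\end{prop}

\begin{prop}\label{top}
We have $h_\sigma(V)_{(N)}=0$ for $N>\lambda_1$. For $N=\lambda_1>0$ we have $h_\sigma(V)_{(N)}=\sqrt{\dim D}\;h_{\bar\sigma}(V')$, where $\bar\sigma$ is $\sigma$ with $\lambda$ replaced by $\bar\lambda$.
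\end{prop}

Fix $a<N$. A {\em path} from $\sigma$ consists of steps $t=a,\dots,N-1$, where step $t$ applies $A_t$ or $R_t$. All steps must be defined, and the last one must be an addition.

\begin{lem}\label{path}
Assume $a\geq0$ in type Q, and $2a\geq c_V$ in type O. Then there is at most one path from $\sigma$.
\end{lem}

\begin{proof}
{\em Types A, Q.} Step $t$ moves a bead from column $t$ to column $t+1$, in the upper row for $A_t$ and in the lower row for $R_t$. In type Q, step $0$ creates a bead in column $1$. Column $t+1$ is untouched before step $t$, so it initially has at most one bead. If it has one, step $t$ must use the vacant row. If it has none and $t<N-1$, steps $t$ and $t+1$ must use the same row. The last step is prescribed, so descending induction determines all steps.

{\em Type O.} Use the diagram of type A with $\mu=\lambda$. Column $j$ then displays the sites $j$ and $c_V+1-j$ of $B(\lambda)$. If $2a>c_V$, the columns $j\geq a$ display disjoint sets of sites, and the same argument applies. If $2a=c_V$, the first step adds or removes a box of content $a$. At most one of these is possible, and we continue from $a+1$.

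{\em Type P.} Step $t$ moves a bead of $B(\lambda)$ from $t$ to $t\pm1$. The site $t+1$ is untouched before this step and, if $t<N-1$, must be occupied after it. So the step is an addition exactly when $t+1$ is initially vacant.
\end{proof}

\para{B. Deduction of Theorem \ref{litt}.}
We use induction on $\dim V$. Let $V=0$. In types A and Q, (P3) gives $h_{\lambda,\mu}(0)=\delta_{\lambda^\dagger,\mu}$, and $w_{\lambda,\lambda^\dagger}$ is identically $1$. In types O and P, take $E$ even. Then $C^\bullet(\m)$ is the symmetric or exterior algebra of $S^2E^*$ or $\Lambda^2E^*$. All four are multiplicity free \cite[I.5, Examples 5 and 9]{Mac}. The case $\dim V=1$ of type O is Kostant's theorem for $\mathfrak{so}(2n+1)$.

In the other cases we first choose a line $L$ as in Lemma \ref{cartanprod}. In type A we change parity if $V_{\bar0}=0$. In type O we choose the parity so that $c_V\leq0$, with $\epsilon=1$ if $c_V=0$. Then either $\epsilon=1$ and $\sdim V\geq1$, or $\epsilon=-1$ and $\sdim V\geq0$. Either way an even isotropic line exists.

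Suppose that $S$ occurs in some $h_\sigma(V)$. Let $a$ be the largest eigenvalue of $z_L$ on $S$. In types O and Q we may assume $a\geq0$, because interchanging $L$ and $L^\vee$, respectively passing to $V^*$, negates $z_L$. These choices do not depend on $\sigma$.

The top space $S_{(a)}$ is a simple $\gl_D(L)\oplus\g(V')$-module, with the same endomorphism algebra as $S$. Its normalized class is $\widehat S_0\widehat{S'}$, with $S_0$ simple over $\gl_D(L)$ and $S'$ simple over $\g(V')$. The dimension of $\widehat S_0$ is $\sqrt2$ in type Q with $a>0$, and is $1$ otherwise.

Put $N=\lambda_1+1$, so that $N>a$ by Proposition \ref{top}. Consider the exact functor and the constant
\[
\Psi M=(\Theta_{N-1}\cdots\Theta_aM)_{(N)},\qquad C=\sqrt{\dim D}\;p_a\cdots p_{N-1}.
\]
By Lemma \ref{cartanprod}, $\Psi S=S_{(a)}\otimes L^{\otimes(N-a)}$. In every case this says $\Psi\widehat S=C\,\widehat{S'}$.

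Now apply Proposition \ref{transl} repeatedly to $h_\sigma(V)$. A sequence of steps produces a first row of length $N$ if it ends with an addition, and a shorter first row otherwise. By Proposition \ref{top}, only paths contribute to $\Psi h_\sigma(V)$. Since $\Psi S\ne0$, a path exists, and it is unique by Lemma \ref{path}. Let $\pi$ be its end. Then
\[
\langle h_\sigma(V),S\rangle\,C\,\widehat{S'}\ \leq\ \Psi h_\sigma(V)\ \leq\ C\,h_{\bar\pi}(V').
\]
Therefore, in each Koszul degree,
\begin{equation}\label{rec}
\langle h_\sigma(V),S\rangle\leq\langle h_{\bar\pi}(V'),S'\rangle .
\end{equation}
This proves (a).

The net effect of the path on $w_\sigma$ is to remove a bead from column $a$ (none if $a=0$ in type Q) and to add one in column $N$. Passing to $\bar\pi$ and $V'$ deletes the latter bead. In type A it also shifts both rows one place to the right. So $a$ and $w_{\bar\pi}$ determine $w_\sigma$. By induction $w_{\bar\pi}$ depends only on $S'$, which proves (b). \qed

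\subsection{End of proof}\label{end}

\para{A. Proof of Proposition \ref{top}.}
As an algebra,
\[
C^\bullet(\m(E,V,F))=S(\Pi E^*)\otimes C^\bullet(\m(E,V',F))\otimes R,
\]
where the three factors are generated in $z_L$-degrees $1,0,-1$. By (P2), the $\sigma$-isotypic part involves only the $S^m(\Pi E^*)$ with $m\leq\lambda_1$. So its $z_L$-degrees are at most $\lambda_1$, and degree $\lambda_1$ involves no generators of $R$.

Setting those generators to zero is a chain map onto $S(\Pi E^*)\otimes C^\bullet(\m(E,V',F))$, with zero differential on the first factor. It is bijective on the part in question. Now apply (P2) again. \qed

\para{B. Proposition \ref{transl}: an exact sequence.}
Take $E,F$ of rank greater than $|\sigma|$. Outside type Q let $E$ be purely odd, and in type A let $F$ be purely odd too. Thus $F$ is odd in types A, O and even in type P. Write $H^i=H^i(\m)$. The $\m$-stable flag $E\subset E\oplus V\subset W$ gives connecting maps
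\begin{equation}\label{three}
H^{i-1}\otimes F\longrightarrow H^i\otimes V\longrightarrow H^{i+1}\otimes E.
\end{equation}
We claim that \eqref{three} is exact after applying $\Hom_\fa(T_\sigma,-)$. Its first two terms are semisimple over $\fa$. The image of the first map is the kernel of $H^i\otimes V\to H^i(\m,W/E)$. So it suffices to show that the connecting map
\[
\partial\colon H^i(\m,W/E)\longrightarrow H^{i+1}\otimes E
\]
is injective on the $\sigma$-isotypic part.

Enlarge $E$ by a line $K$, and let $\m^+\supset\m$ be the new nilpotent radical. In types O, P this enlarges $F$ too. Grade everything by $\mathrm{id}_K\in\gl_D(E\oplus K)$. The parts of $\m^+$ of degrees $0$ and $1$ are $\m$ and $\Hom_D(W/E,K)\simeq(W/E)^*$. Hence the part of $H^{i+1}(\m^+)$ of degree $-1$ is $H^i(\m,W/E)$.

The extension $0\to E\to W\to W/E\to0$ is dual to the one defined by the bracket $\m\otimes\Hom_D(E,K)\to\Hom_D(W/E,K)$. So $\partial$ is adjoint, up to sign, to the action of $\Hom_D(E,K)\simeq E^*$ on $H^{i+1}(\m^+)$. Thus $\operatorname{Ker}\partial$ consists of the $\Hom_D(E,K)$-invariants of degree $-1$.

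The $\sigma$-isotypic part lies in a sum of simple modules $T_\kappa(\Pi(E\oplus K)^*)$ with $|\kappa|=|\lambda|+1$. Each of these has a nonzero part of degree $0$, because $E$ is large. By the PBW theorem, an invariant of degree $-1$ generates a submodule lying in degrees $\leq-1$. So that invariant is zero, and the claim follows.

\para{C. Proposition \ref{transl}: eigenvalues.}
Let $I^\bullet$ be an injective resolution of $\CC$ over $U(\g(W))$. Its terms are injective over $U(\m)$, and so are their tensor products with finite-dimensional modules. Hence $(I^\bullet\otimes W)^\m$ is filtered with quotients $(I^\bullet)^\m\otimes E$, $(I^\bullet)^\m\otimes V$ and $(I^\bullet)^\m\otimes F$, and its connecting maps are \eqref{three}. By Lemma \ref{filt} these maps intertwine
\[
\Omega_F+b',\qquad\Omega_V,\qquad\Omega_E+b''.
\]
The constants $b',b''$ are independent of $\sigma$, and are zero in type Q.

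Apply $\Hom_\fa(T_\sigma,-)$ to \eqref{three}, sum over $i$, and normalize. By (P1), and adjunction for the last term, the three classes are
\[
\sum_tp_t\,h_{R_t\sigma}(V),\qquad h_\sigma(V)\cdot[V],\qquad\sum_tp_t\,h_{A_t\sigma}(V).
\]
The Koszul degrees match. It remains to show that the outer summands indexed by $t$ have the eigenvalue defining $\Theta_t$.

In type Q, let $M$ be a simple module of highest weight $\nu$ over $\q(X)$, where $X=E$ or $F$. Apply Lemma \ref{filt} to the Borel subalgebra, and use \eqref{q1}. This shows that $\Omega_X^2$ acts by $\nu_j(\nu_j+1)$ on singular vectors of weight $\nu+\varepsilon_j$ in $M\otimes X$. In the summands indexed by $t$ we have $\nu_j=t$ for $F$ and $\nu_j=-t-1$ for $E$. Both give $t(t+1)$.

In the other types, let $c$ be the content of the box added or removed. By the classical formula for $\gl(n)$, the operator $\Omega_E$ acts by $c+\dim E$. The operator $\Omega_F$ acts by $-c$ if $F$ is odd, and by $c$ if $F$ is even. We find the constants from two special shapes.

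For the empty shape, the second map of \eqref{three} is injective on $H^0\otimes V$, where $\Omega_V=0$. So $b''=-\dim E$.

For the shape with $T_\sigma\simeq F$, the first map sends $\Hom_\fa(T_\sigma,H^0\otimes F)$ onto the canonical invariant line in $V^*\otimes V$. In type A, $\Omega_V$ acts on this line by $-\sdim V$. In types O and P the line is $\CC\omega\subset V\otimes V$. There $\tau$ acts by $\epsilon$. The term $(\iota\otimes1)\tau$ acts by $-\sdim V$, since twisting $V$ by $\iota$ gives $V^*$ up to parity. So $b'=c_V$.

Thus an addition has eigenvalue $c$. A removal has eigenvalue $c_V-c$ in types A and O, and $1+c$ in type P. In each case this equals $t$. \qed

\section{Proof of the theorem for the four series}

\subsection{Arbitrary parabolic}

Let $U=V_1\oplus\dots\oplus V_r$, and let $\n_U=\bigoplus_{i<j}\Hom_D(V_j,V_i)$. Write $f_\lambda(V_1,\dots,V_r)$ for the class of $H^\bullet(\n_U,T_\lambda(\Pi U^*))$, normalized by the same factor as $t_\lambda$.

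Consider $\n=\n_U\ltimes\m$ with $\m=\m(U,V,F)$. Then $C^\bullet(\n)=C^\bullet(\n_U,C^\bullet(\m))$. By semisimplicity, $C^\bullet(\m)$ is a direct sum of the modules $T_\lambda(\Pi U^*)$ tensored, over their endomorphism algebras, with complexes on which $\gl_D(U)$ acts trivially. The K\"unneth formula gives an equivariant isomorphism
\begin{equation}\label{kun}
H^\bullet(\n)\simeq H^\bullet(\n_U,H^\bullet(\m)).
\end{equation}

\begin{prop}\label{fact}
With $\lambda^0=\emptyset$, we have
\[
f_{\lambda^r}(V_1,\dots,V_r)=\sum_{\lambda^1,\dots,\lambda^{r-1}}\ \prod_{i=1}^rh_{\lambda^{i-1},(\lambda^i)^\dagger}(V_i).
\]
Factors of Koszul degrees $k_i$ contribute to cohomological degree $\sum_i(|\lambda^{i-1}|-k_i)$.
\end{prop}

\begin{proof}
Compute the cohomology for the blocks $V_1,\dots,V_r,V,F$ by \eqref{kun} twice: with $\m(U,V,F)$, and with $\m(U\oplus V,0,F)$. Comparing the coefficients of $t_\mu(\Pi F)$ gives
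\[
\sum_\lambda f_\lambda(V_1,\dots,V_r)\,h_{\lambda,\mu}(V)=f_{\mu^\dagger}(V_1,\dots,V_r,V).
\]
The group $H^\bullet(\m)$ contributes degree $|\lambda|+|\mu|-k$ on the left and $|\mu|$ on the right. Now use induction on $r$, starting from $r=0$.
\end{proof}

Fix simple $\gl_D(V_i)$-modules $S_i$. By Theorem \ref{litt}(b), $S_i$ and $\lambda^{i-1}$ determine $\lambda^i$. So $\widehat S_1\cdots\widehat S_r$ occurs for at most one sequence $\lambda^1,\dots,\lambda^r$. By Theorem \ref{litt}(a), its coefficient in $\sum_\lambda f_\lambda$ is at most $1$. This proves Theorem \ref{main}(b), after replacing the defining module by its dual. It includes part (a) in types A and Q.

In types O and P, let $U$ be the sum of the positive eigenspaces $V_i$ of $z$ in the defining module, and let $V$ be the kernel of $z$. Then $\n=\n_U\ltimes\m(U,V,F)$, and \eqref{kun} gives
\[
[H^\bullet(\n)]=\sum_\lambda f_\lambda(V_1,\dots,V_r)\,h_\lambda(V).
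\]
The $S_i$ determine $\lambda$, and the coefficients of $h_\lambda(V)$ are at most $1$. This proves Theorem \ref{main} for the four series. \qed

\subsection{The Borel in $\q(n)$}

Let $\n\subset\q(n)$ be the strictly upper triangular subalgebra, so that $\fl=\q(1)^n$. Call $\nu\in\ZZ^n$ {\em balanced} if, for each $a>0$, its entries of absolute value $a$ form a sequence $-a,a,\dots,-a,a$, possibly empty. Join each entry $\nu_i=-a<0$ to the next entry $\nu_j=a$ by an {\em arc} $(i,j)$, and put
\[
l(\nu)=\sum_{\text{arcs }(i,j)}\Bigl(\nu_j+\#\{k: i<k<j,\ |\nu_k|<\nu_j\}\Bigr).
\]

\begin{thm}\label{queer}
$H^p(\n)$ is the direct sum of the simple $\fl$-modules of weight $\nu$, each taken once, over the balanced $\nu$ with $l(\nu)=p$.
\end{thm}

\begin{proof}
Let $L$ be a line and suppose $h_{\lambda,\mu}(L)\neq0$. Its weight is $a=|\lambda|-|\mu|$. By duality assume $a\geq0$. The proof of Theorem \ref{litt}(b) shows that column $a$ has two beads and every other column has one. So $\lambda=\mu\sqcup\{a\}$, or $\lambda=\mu$ if $a=0$. Step $t$ of the path is a removal exactly when $t+1$ is a part of $\mu$. Since $h_{\kappa,\kappa}(0)$ has Koszul degree $|\kappa|$, \eqref{rec} shows that $h_{\lambda,\mu}(L)$ has Koszul degree $|\mu|-\#\{j:\mu_j>a\}$.

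Substitute this in Proposition \ref{fact}. Only balanced $\nu$ occur, and $\lambda^k$ is the set of the $\nu_j$ for the arcs $(i,j)$ with $i\leq k<j$. The degree is $l(\nu)$.

For existence we use Schur's identity \cite[III.8]{Mac} to write the Euler characteristic as
\[
\prod_{i<j}\frac{1-s_j/s_i}{1+s_j/s_i}=\operatorname{Pf}\Bigl(1+2\sum_{a>0}(-s_j/s_i)^a\Bigr)_{i<j}.
\]
For odd $n$ we add a variable $s_{n+1}=0$. If $\nu$ is balanced, a matching contributing to $s^\nu$ must pair the nonzero entries along the arcs. The signed count of the matchings of the zero entries is $\pm1$. So the coefficient of $s^\nu$ is nonzero.
\end{proof}

\section{Proof of the theorem for the exceptional algebras}

We use the standard facts on roots from \cite{Ka,Mu}. In the three exceptional algebras, nonproportional isotropic roots are never orthogonal. For a Borel $\fb$ with Weyl vector $\rho=\rho_\fb$, every simple root $\gamma$ satisfies $2(\rho,\gamma)=(\gamma,\gamma)$, and $(\rho,\rho)$ is independent of $\fb$.

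Modules are finite-dimensional and semisimple over the even part. We treat cochain complexes one $z$-degree at a time. A simple module of highest weight $\nu$ is {\em typical} if $\nu+\rho$ is orthogonal to no isotropic root. Typical modules are projective and injective.

Finally, let $\fb\subset\fl\ltimes\n$, and let $\nu$ be the highest weight of an $\fl$-composition factor of $H^\bullet(\n)$. The action of the Casimir element on an injective resolution of $\CC$ gives the usual identity
\begin{equation}\label{cas}
(\nu+\rho,\nu+\rho)=(\rho,\rho).
\end{equation}

\subsection{Arbitrary Borel}

In this section $\g$ is an exceptional algebra, or a Levi subalgebra of one, containing its Cartan subalgebra $\h$. For a Borel $\fb=\h\ltimes\n_\fb$, let $m_\fb(\xi)$ be the multiplicity of the weight $\xi-\rho_\fb$ in $H^\bullet(\n_\fb)$.

\begin{lem}\label{wall}
Let $\fb'$ be the reflection of $\fb$ in a simple root $\gamma$. If $(\xi,\gamma)\neq0$, then $m_\fb(\xi)=m_{\fb'}(\xi)$. If $\gamma$ is not isotropic and $m_\fb(\xi)\neq0$, then $2(\xi,\gamma)/(\gamma,\gamma)$ is a nonzero integer.
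\end{lem}

\begin{proof}
The rank one Levi subalgebra of $\gamma$ acts on $C^\bullet(\n_\fb\cap\n_{\fb'})$. The two cohomologies are those of its two nilpotent radicals with coefficients in this complex. Up to central summands, this Levi is $\fsl(2)$, $\osp(1|2)$ or $\gl(1|1)$.

In the first two cases the complex is semisimple. For either radical, a simple module has two cohomology classes. Their $\rho$-shifted weights form the same regular integral orbit of the reflection.

In the third case $(\xi,\gamma)\ne0$ selects typical modules, which have dimension $2$. For either radical, such a module has one class. Its shifted weight is the midpoint of the two weights of the module.
\end{proof}

Consequently $m_\fb(\xi)$ depends only on $\xi$ and on the set of positive roots orthogonal to $\xi$.

\begin{prop}\label{borel}
(a) $m_\fb(\xi)\leq1$.

(b) If $\fb'$ is the reflection of $\fb$ in an isotropic simple root $\beta$ with $(\xi,\beta)=0$, then $m_\fb(\xi)\,m_{\fb'}(\xi)=0$.
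\end{prop}

\begin{proof}
We use induction on the number of simple roots. With at most one simple root, both claims are immediate. Suppose there are at least two, and $m_\fb(\xi)\neq0$. Then $\xi$ is a rational combination of roots.

Compose the invariant form with a $\mathbb Q$-linear map $\CC\to\mathbb R$ that kills no nonzero $(\xi,\gamma)$ with $\gamma$ a root. Denote the result by $\{\,,\}$, and choose its sign so that $\{\xi,\xi\}\geq0$. We may change $\fb$ and $\fb'$, keeping the positive roots orthogonal to $\xi$, so that $\{\xi,\gamma\}\geq0$ for all positive $\gamma$. They still differ only in $\pm\beta$.

Write $\rho-\xi=\sum n_\gamma\gamma$ over the simple roots of $\fb$, with $n_\gamma\geq0$. By the last assertion of Lemma \ref{wall}, $\{\xi+\rho,\gamma\}\geq0$ for every simple $\gamma$. By \eqref{cas}, $\sum n_\gamma\{\xi+\rho,\gamma\}=0$. So $\{\xi+\rho,\gamma\}=0$ for $\gamma\in\Sigma$, where $\Sigma$ consists of the $\gamma$ with $n_\gamma>0$, together with $\beta$ in case (b).

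Suppose $\Sigma$ contains all simple roots. Then $\{\xi+\rho,\xi\}=0$, and hence
\[
\sum n_\gamma\{\xi,\gamma\}=\{\xi,\rho-\xi\}=-2\{\xi,\xi\}\leq0.
\]
So all simple roots are orthogonal to $\xi$. By Lemma \ref{wall} they are isotropic, hence orthogonal to $\rho-\xi$. Their Gram matrix is nondegenerate. Indeed, in size $2$ or $3$ its zero entries are exactly the diagonal ones, and size $4$ means $\g=F(4)$. Thus all $n_\gamma=0$, a contradiction.

So $\Sigma$ is a proper subset. The relevant weight spaces of $C^\bullet(\n_\fb)$ and $C^\bullet(\n_{\fb'})$ involve only roots in the span of $\Sigma$. The inductive assumption for the corresponding Levi subalgebra finishes the proof.
\end{proof}

\subsection{Arbitrary parabolic}

Now let $\g$ be exceptional, and let $S$ be a simple $\fl$-module.

\para{A. Typical modules.}
If $S$ is typical, its isotypic part is a direct summand of the complex $C^\bullet(\n)$. Choose a Borel $\fb\subset\p$, and let $\nu$ be the highest weight of $S$. Since $C^\bullet(\n_\fb)=C^\bullet(\n_\fb\cap\fl,C^\bullet(\n))$, the highest vectors give
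\begin{equation}\label{typ}
[H^\bullet(\n):S]\leq m_\fb(\nu+\rho_\fb)\leq1.
\end{equation}

\para{B. The remaining Levi subalgebras.}
From now on $S$ is atypical and $\fl\ne\g$, so $\fl$ has an isotropic root. We say that $\fl$ has {\em type I} if an element of $\h$ grades it as $\fl_{-1}\oplus\fl_0\oplus\fl_1$, with $\fl_0=\fl_{\bar0}$.
\begin{itemize}
\item The roots of $D(2,1;\alpha)$ are $\pm2\varepsilon_i$ and $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$. Some $2\varepsilon_i$ is not a root of $\fl$. The $i$-th coordinate then gives a grading of type I.
\item For $G(3)$ and $F(4)$, the $\delta$-coordinate gives such a grading unless $\fl$ has a root proportional to $\delta$. Suppose it has one.
\item In $G(3)$ the roots of $\fl$ then span $\langle\delta,\varepsilon_3\rangle$, up to the Weyl group.
\item In $F(4)$, up to the Weyl group, the four roots $\frac12(\pm\delta\pm(\varepsilon_1+\varepsilon_2+\varepsilon_3))$ belong to $\fl$. If they are its only odd roots, they generate an ideal $\fsl(2|1)$, and $\fl$ has type I. Otherwise we may take the span of its roots to be $\langle\delta,\varepsilon_1+\varepsilon_2,\varepsilon_3\rangle$.
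\end{itemize}
So either $\fl$ has type I, or $\p$ is given by the coroot of the long root $\theta=\varepsilon_1-\varepsilon_2$. In the latter case $[\fl,\fl]$ is $\osp(3|2)\subset G(3)$ or $D(2,1;2)\subset F(4)$.

\para{C. Type I.}
Fix a Borel $\fb_0$ of $\fl_0$ and put $\fb^\pm=\fb_0+\fl_{\pm1}+\n$. Let $K^\pm(\xi)$ be the Kac module for $\fl$, induced from the simple $(\fl_0+\fl_{\pm1})$-module of highest weight $\xi-\rho_{\fb^\pm}$. The modules $K^+(\xi)$ and $K^-(\xi)$ have the same character, and these characters are linearly independent as $\xi$ varies.

The odd part of $\fl$ generates an algebra $\fsl(k|1)$ or $\osp(2|2k)$. For such $\fl$, the projective cover $P$ of an atypical simple module is an extension of exactly two atypical Kac modules \cite{Z,Ge,VdJ}. This applies to both signs. By characters, the two filtrations have the same parameters $\xi_1,\xi_2$.

By Shapiro's lemma, the total dimension of $\operatorname{Ext}^\bullet(K^\pm(\xi),C^\bullet(\n))$ is the multiplicity of the inducing $\fl_0$-module in $H^\bullet(\fl_{\pm1}+\n)$. By \eqref{typ} for the even Levi $\fl_0$, this is at most $m_{\fb^\pm}(\xi)$. Hence, for either sign,
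\[
[H^\bullet(\n):S]=\dim\Hom_\fl(P,H^\bullet(\n))\leq m_{\fb^\pm}(\xi_1)+m_{\fb^\pm}(\xi_2).
\]
Each $\xi_j$ is regular for $\fl_0$, and two distinct roots of $\fl_1$ differ by a root of $\fl_0$. So exactly one root of $\fl_1$ is orthogonal to $\xi_j$. Pass from $\fb^+$ to $\fb^-$ by reflecting once in each root of $\fl_1$. Lemma \ref{wall} and Proposition \ref{borel} give $m_{\fb^+}(\xi_j)+m_{\fb^-}(\xi_j)\leq1$. Adding the bounds for the two signs yields $2[H^\bullet(\n):S]\leq2$.

\para{D. The two contact gradings.}
Here $\n=\g_1\oplus\g_2$ is a Heisenberg superalgebra. Its centre $\g_2$ is even and one-dimensional, and $\dim\g_1$ is $4|4$ for $G(3)$ and $6|4$ for $F(4)$. The complex $C^\bullet(\n)$ is the Koszul complex of one quadratic element of $S(\Pi\g_1^*)$. This element is a nonzero polynomial plus a nilpotent, so it is not a zero divisor. Thus $H^\bullet(\n)$ is the quotient by it, and $\theta^\vee$ acts on $H^i(\n)$ by $-i$. In particular $S$ occurs for at most one $i$.

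Normalize the form by $(\theta,\theta)>0$. On the real span of the roots it has exactly one negative square. So it is nonnegative on the orthogonal complement of any isotropic root. We have $\rho=\rho_\fl+s\theta/2$, where $s=1+\frac12\sdim\g_1$. Also $(\rho_\fl,\rho_\fl)=0$: for $\osp(3|2)$ the vector $\rho_\fl$ is proportional to an isotropic root, and for $D(2,1;2)$ it vanishes for a suitable Borel.

If $S$ has highest weight $\nu$ and occurs in $H^i(\n)$, then $\nu+\rho=\xi+(s-i)\theta/2$ with $\xi\perp\theta$. Atypicality gives $(\xi,\xi)\geq0$. So \eqref{cas} yields $(s-i)^2\leq s^2$. That is, $i\leq2$ for $G(3)$ and $i\leq4$ for $F(4)$.

We restrict these $H^i(\n)$ to the semisimple part of $\fl_{\bar0}$. It is $\fsl(2)^2$, with roots along $\varepsilon_3,\delta$, or $\fsl(2)^3$, with roots along $\varepsilon_1+\varepsilon_2,\varepsilon_3,\delta$. Label its simple modules by their highest weights. Then $\g_1=X\oplus Y_1$, and the theory of harmonic polynomials in four variables gives
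\[
H^i(\n)\simeq\bigoplus_j\Lambda^{i-j}X\otimes Y_j,\qquad
(X,Y_j)=\begin{cases}([3,0],\,[j,j])&\text{for }G(3),\\([1,2,0],\,[0,j,j])&\text{for }F(4).\end{cases}
\]
For $G(3)$ we get $H^2(\n)=[4,0]+[0,0]+[4,1]+[2,1]+[2,2]$. This has no repetitions, and neither do $H^0(\n)$ and $H^1(\n)$.

For $F(4)$ we have
\[
\Lambda^2X\simeq\Lambda^4X=[2,2,0]+[0,4,0]+[0,0,0],\qquad\Lambda^3X=[3,0,0]+[1,4,0]+[1,2,0].
\]
By the Clebsch--Gordan rule there are no repetitions for $i\leq3$. For $i=4$ only $[1,3,1]$ and $[0,2,2]$ are repeated, each occurring twice.

A repeated factor $S$ is therefore a nontrivial module over the simple algebra $D(2,1;2)$, so both its even and odd parts are nonzero. Up to parity they are $[1,3,1]$ and $[0,2,2]$. The supertrace form of $S$ then has Dynkin indices $(8,28,-4)$ on the three copies of $\fsl(2)$. For $\g_1$ the indices are $(3,6,-2)$. These two vectors are not proportional, whereas all even invariant forms on $D(2,1;2)$ are. So no factor is repeated, and Theorem \ref{main} is proved. \qed

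\end{document}
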